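\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\boldsymbol{R}}
\newtcolorbox{algbox}{colback=white,arc=1mm,boxrule=0.25mm}

\begin{document}

\title{Finding counterfactuals:\\ tight query bounds and non-monotone models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

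\begin{abstract}
We study how many queries to a black box model $f:\zo^d\to\zo$ are needed to find the optimal counterfactuals for an instance $x^\star$, that is, the closest instances with a different label. Let $S$ be the sensitivity of $f$ and $\Delta$ the distance to these instances. Blanc, Koch, Lange, and Tan showed that $S^{O(\Delta)}\log d$ queries suffice when $f$ is monotone. We prove that for $d\ge 4S^2$ the query complexity of their problem is
\[ \Theta\Big(S^{\Delta}+\binom{S+\Delta}{\Delta}\log d\Big), \]
with universal constants. The algorithm is deterministic, and the lower bound applies to randomized algorithms. We then remove the monotonicity assumption: given $S$, all optimal counterfactuals of an \emph{arbitrary} model can be found with $O(S)^{\Delta}\log d$ queries. If a single optimal counterfactual is wanted, the dependence on the dimension drops to an additive $\Delta\lceil\log d\rceil$.
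\end{abstract}

\section{Introduction}

A counterfactual explanation~\cite{WMR17} accounts for a model's decision by exhibiting a small change to the input that would have reversed it. When the model is a black box, such a change has to be found by querying it. Trying every change to $\Delta$ out of $d$ features takes about $\binom d\Delta$ queries, which is prohibitive in high dimension.

\begin{definition}[Optimal counterfactuals]
Let $f:X^d\to\zo$ be nonconstant and $x^\star\in X^d$. A \emph{counterfactual} is an instance $x'$ with $f(x')\neq f(x^\star)$. It is \emph{optimal} if it minimizes the size of $\Diff(x^\star,x')=\{i: x'_i\ne x^\star_i\}$. We denote this minimum by $\Delta_f(x^\star)$.
\end{definition}

Blanc, Koch, Lange, and Tan~\cite{BKLT22} showed that exhaustive search can be avoided for monotone models of low \emph{sensitivity} $S(f)$, the largest number of features of one instance that can each flip its label. Their main theorem is a randomized algorithm that lists all optimal counterfactuals with
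\[ S(f)^{O(\Delta_f(x^\star))}\cdot\log d \]
queries. They also proved a lower bound of $S(f)^{\Omega(\Delta_f(x^\star))}+\Omega(\log d)$. This leaves three questions. What is the correct exponent? Should $\log d$ be multiplied or added? And is monotonicity needed?

\subsection{Our contributions}

Throughout, $\Delta=\Delta_f(x^\star)$, the integer $S$ is $S(f)$ or an upper bound on it, and
\[ N=\binom{S+\Delta}{\Delta}. \]
One always has $\Delta\le S$, and so $(S/\Delta)^\Delta\le N\le (2S)^\Delta/\Delta!$. We state our results for binary features and extend them to other feature spaces in Section~\ref{sec:general}. The first one has the same hypotheses as the main theorem of~\cite{BKLT22}.

\begin{theorem}[Monotone models]\label{thm:monotone}
There is a deterministic algorithm that, given only $x^\star$ and queries to a monotone $f:\zo^d\to\zo$, returns all optimal counterfactuals using
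\[ O\big(S^\Delta+N\log d\big) \]
queries, where $S=S(f)$.
\end{theorem}

We will show that this is optimal up to a universal constant factor. Our second result dispenses with monotonicity.

\begin{theorem}[Arbitrary models]\label{thm:arbitrary}
There is a randomized algorithm that, given $x^\star$, queries to any $f:\zo^d\to\zo$, a bound $S\ge S(f)$, and $\delta\in(0,\frac12]$, with probability at least $1-\delta$ returns all optimal counterfactuals within
\[ O(S)^\Delta\log(S/\delta)+O(S/\Delta)^\Delta\log d \]
queries. For $S\le d$ and $\delta=1/\poly(d)$ this is $O(S)^\Delta\log d$.
\end{theorem}

To our knowledge, the previous options for a non-monotone model were exhaustive search, or learning the entire model with $2^{\poly(S)}\log d$ queries~\cite{Hua19,BH19}. The algorithm has to be told a bound on the sensitivity: without one, exhaustive search is essentially optimal (Remark~\ref{rem:promise}).

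When one counterfactual is enough, the dimension costs very little.

\begin{theorem}[A single counterfactual]\label{thm:single}
With the same inputs and success probability as in Theorem~\ref{thm:arbitrary}, one optimal counterfactual can be found within
\[ O(S)^\Delta\log(S/\delta)+\Delta\lceil\log d\rceil \]
queries. For monotone models, $O(\Delta^{5/2}N\log(S/\delta))+\Delta\lceil\log d\rceil$ queries suffice.
\end{theorem}

\paragraph{Lower bounds.}
We say that a randomized algorithm has \emph{cost $q$} on a class of models if, on each of them, with probability at least $2/3$ it gives a correct answer within $q$ queries.

\begin{theorem}[Lower bounds]\label{thm:lb}
Let $1\le\Delta\le S$, $d\ge4S^2$, and $x^\star=0^d$. Let $\cM$ be the class of monotone $f:\zo^d\to\zo$ with $S(f)\le S$ and $\Delta_f(x^\star)=\Delta$.
\begin{enumerate}
\item[(a)] Any algorithm for finding all optimal counterfactuals has cost $\Omega(N\log d)$ on $\cM$.
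\item[(b)] If this algorithm also errs with probability at most $1/3$ on every nonconstant monotone model, then its cost on $\cM$ is at least $S^\Delta/3$.
\item[(c)] If $\Delta<S$, any algorithm for finding one optimal counterfactual has cost $\Omega(N+\Delta\log d)$ on $\cM$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) together match Theorem~\ref{thm:monotone}. Part (a) shows that Theorem~\ref{thm:arbitrary} is optimal up to a factor depending only on $\Delta$ when $\delta\ge1/\poly(d)$, and that its coefficient of $\log d$ is optimal up to $2^{O(\Delta)}$. For constant $\delta$, part (c) matches the monotone bound of Theorem~\ref{thm:single} up to a factor polylogarithmic in $N$. Thus $\log d$ enters multiplicatively when we ask for all optimal counterfactuals, and additively when we ask for one.

\subsection{Overview of our algorithms and techniques}

\paragraph{Monotone models.}
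Counterfactuals of a monotone model are the hitting sets of a hidden family of \emph{clauses}, each of size at most $S$. We grow candidate sets one feature at a time, extending each candidate by the elements of a clause that it misses. One clause can serve many candidates, and the skew Bollob\'as inequality limits the number of clauses we need. If each element of each clause is found by binary search, the cost is $O(S^\Delta+\Delta N\log d)$.

Most of the work goes into removing the factor $\Delta$. We search for the elements of a clause in decreasing order of their frequency among the candidates that the clause has not yet hit. Frequent elements are found at a cost independent of $d$. Infrequent elements cost $O(\log d)$ each, but they hit so few candidates that we can delete them and still apply the skew Bollob\'as inequality to almost all of the shortened clauses. This shows that there are only $O(N)$ of them in total.

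\paragraph{Arbitrary models.}
Without monotonicity there are no clauses, and we rely on noise stability instead. Flipping each feature with probability $1/(3S)$ is unlikely to change the label of any fixed instance. So a random perturbation of $x^\star$ at this rate is a noisy vote on the label of \emph{every} sparse change that it contains. A given change of size $\Delta$ receives a $(3S)^{-\Delta}$ fraction of the votes. To make the number of votes independent of $d$, we first hash the features into $S^{O(\Delta)}/\delta$ buckets. Hashing may increase the sensitivity, but we show that it preserves the stability we need.

\subsection{Related work}

The closest work is~\cite{BKLT22}, from which we take the problem, the reduction for ordered feature spaces, and the hidden-set argument in Theorem~\ref{thm:lb}(c). Gupta and Manoj~\cite{GM22} find a certificate of a monotone function with $O(S\log d)$ queries. Our clause-finding routine is theirs, with an adaptively chosen order and with doubling search~\cite{BY76}. Using their routine in a standard bounded search tree would already give $O(S^\Delta\log d)$ queries. Theorem~\ref{thm:monotone} lowers this coefficient of $\log d$ by a factor $\Omega(\Delta!/2^\Delta)$, to its optimal value. Alternating between candidate hitting sets and sets that they miss is the implicit hitting set paradigm~\cite{CKMV11}. Bishnu et al.~\cite{BGKMS18} study the query complexity of hitting set for constant rank and a different oracle.

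Our count of infrequent elements adapts an argument that Nagy and Patk\'os~\cite{NP15}, following Tuza~\cite{Tuz85}, used to bound the number of points in a set-pair system. The hard models in Theorem~\ref{thm:lb}(a) are patterned on the extremal examples for that problem.

Pointwise noise stability of low-sensitivity functions is due to Gopalan, Nisan, Servedio, Talwar, and Wigderson~\cite{GNSTW16}; we use a one-sided variant. Hashing variables and recovering them afterwards is a known technique in exact learning~\cite{BH19}. There the hash function separates all relevant variables, of which our models may have exponentially many in $S$. For the monotone part of Theorem~\ref{thm:single} we combine hashing with the standard random construction of cover-free families (see~\cite{ABM14}), which on its own would give $O(\Delta^{3/2}N\log d)$ queries when $S$ is known. Finally, optimal counterfactuals are smallest sensitive blocks; see~\cite{CG26} for bounds on the number of minimal sensitive blocks.

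\subsection{Preliminaries}

Logarithms are base $2$, and $d\ge2$. For a ground set $V$, we write $\bR\sim\mu_p(V)$ for a random subset that contains each element independently with probability $p$.

\begin{definition}[Sensitivity]
Feature $i$ is \emph{sensitive} at $x\in X^d$ if some change to $x_i$ alone changes $f(x)$. The \emph{sensitivity} $S(f)$ is the maximum over $x$ of the number of sensitive features.
\end{definition}

Every changed feature of an optimal counterfactual is sensitive there, which is why $\Delta\le S(f)$.

\paragraph{Set functions.}
We identify $\zo^d$ with the subsets of $[d]$, and work with a nonconstant $F:2^{[d]}\to\zo$ satisfying $F(\varnothing)=0$ and $S(F)\le S$. The value $F(A)$ records whether changing the features in $A$ changes the label of $x^\star$. The \emph{optimal sets} are the smallest sets $A$ with $F(A)=1$; they have size $\Delta$. When $f$ is monotone we may take $F$ to be monotone, meaning that $A\subseteq A'$ implies $F(A)\le F(A')$. Lemma~\ref{lem:reduction} gives the translation from $f$ to $F$.

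We use two results from the literature.

\begin{fact}[Skew Bollob\'as inequality~\cite{Fra82,Kal84}]\label{fact:skew}
Let $(P_1,T_1),\dots,(P_m,T_m)$ be pairs of sets with $|P_i|\le a$, $|T_i|\le j$, and $P_i\cap T_i=\varnothing$. If $P_i\cap T_{i'}\neq\varnothing$ whenever $i<i'$, then $m\le\binom{a+j}{j}$.
\end{fact}

\begin{fact}[\cite{Hua19,Mid04}]\label{fact:depth}
Every Boolean function $F$ has a decision tree of depth at most $2\deg(F)^3\le 2S(F)^6$.
\end{fact}

\paragraph{Organization.}
Section~\ref{sec:clauses} describes our subroutines for monotone models and states the key lemma on their cost. Section~\ref{sec:main} derives Theorem~\ref{thm:monotone} from that lemma, and Section~\ref{sec:sweep} proves it. Section~\ref{sec:arbitrary} proves Theorems~\ref{thm:arbitrary} and~\ref{thm:single}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. Section~\ref{sec:general} treats general feature spaces.

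\section{Clauses of monotone models}\label{sec:clauses}

In Sections~\ref{sec:clauses}--\ref{sec:sweep}, $F$ is monotone and $S(F)\le S\le d$. The number $S$ appears only in the analysis.

\begin{definition}[Clause]
A set $C\subseteq[d]$ is a \emph{clause} of $F$ if $[d]\setminus C$ is an inclusion-maximal set on which $F$ is $0$.
\end{definition}

Every element of a clause $C$ is sensitive at $[d]\setminus C$, and $F([d])=1$, so $1\le|C|\le S$. By monotonicity, $F(A)=0$ if and only if $A$ is disjoint from some clause.

For a family $\cL$ of sets, let $\cL[C]=\{T\in\cL: T\cap C=\varnothing\}$. Figure~\ref{fig:sweep} gives two routines. \textsc{FindClause} finds a clause disjoint from a given set, using $\cL$ only to decide where to look first. \textsc{Sweep} extends every member of a family by the elements of a clause that it misses.

\begin{figure}[ht]
\begin{algbox}
$\textsc{FindClause}(T,\cL)$:\\[3pt]
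\textbf{Given:} A family $\cL$ and a member $T$ with $F(T)=0$.\\
\textbf{Output:} A clause disjoint from $T$.
\begin{enumerate}
\item Set $Z\gets T$ and $C\gets\varnothing$.
\item While $F([d]\setminus C)=1$:
\begin{enumerate}
\item List $[d]\setminus(Z\cup C)$ as $v_1,v_2,\dots$ in nonincreasing order of the number of members of $\cL[C]$ containing the feature.
\item Find the least $r$ with $F(Z\cup\{v_1,\dots,v_r\})=1$, by trying prefixes of lengths $1,2,4,\dots$ (capped at the length of the list) and then bisecting.
\item Add $v_1,\dots,v_{r-1}$ to $Z$, and add $v_r$ to $C$.
\end{enumerate}
\item Return $C$.
\end{enumerate}
\medskip
$\textsc{Sweep}(\cH)$:\\[3pt]
\textbf{Given:} A family $\cH$ of sets on which $F$ is $0$.\\
\textbf{Output:} A family $\cH'$ of one-element extensions of these sets.
\begin{enumerate}
\item Set $\cL\gets\cH$ and $\cH'\gets\varnothing$.
\item While $\cL\neq\varnothing$:
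\begin{enumerate}
\item Pick any $T\in\cL$ and let $C\gets\textsc{FindClause}(T,\cL)$.
\item For all $T'\in\cL[C]$ and $v\in C$, add $T'\cup\{v\}$ to $\cH'$.
\item Set $\cL\gets\cL\setminus\cL[C]$.
\end{enumerate}
\item Return $\cH'$.
\end{enumerate}
\end{algbox}
\caption{The two subroutines for monotone models.}\label{fig:sweep}
\end{figure}

We call the value of $r$ in Step 2b the \emph{rank} of the feature $v_r$ added to $C$.

\begin{lemma}[Correctness of \textsc{FindClause}]\label{lem:findclause}
$\textsc{FindClause}(T,\cL)$ returns a clause $C$ disjoint from $T$. If the elements of $C$ have ranks $r_1,\dots,r_{|C|}$, it makes $O(\sum_t\log 2r_t)$ queries.
\end{lemma}

\begin{proof}
The routine maintains $T\subseteq Z$, $Z\cap C=\varnothing$, and $F(Z)=0$. The loop condition guarantees that $r$ exists. At termination $F([d]\setminus C)=0$. For each $v\in C$, the set $Z$ just after the iteration that added $v$ satisfies $F(Z\cup\{v\})=1$ and is disjoint from the final $C$. By monotonicity, $[d]\setminus C$ is therefore maximal. Iteration $t$ makes $O(\log 2r_t)$ queries, and there is at least one iteration.
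\end{proof}

\begin{lemma}[Correctness of \textsc{Sweep}]\label{lem:sweep-correct}
If all members of $\cH$ have size $j$, then $\cH'=\textsc{Sweep}(\cH)$ consists of at most $S|\cH|$ sets of size $j+1$. If $F(A)=1$ and $A$ contains a member of $\cH$, then $A$ contains a member of $\cH'$.
\end{lemma}

\begin{proof}
Each iteration removes at least $T$ from $\cL$. So each $T'\in\cH$ is removed exactly once, by some clause $C$ disjoint from it, and contributes $|C|\le S$ sets of size $j+1$. If $T'\subseteq A$ and $F(A)=1$, then $A$ contains some $v\in C$, and hence contains $T'\cup\{v\}$.
\end{proof}

\paragraph{The key lemma.}
Write $N_j=\binom{S+j}{j+1}$, and note that $\sum_{j=0}^{\Delta-1}N_j=N-1$.

\begin{lemma}[Cost of a sweep]\label{lem:key}
Let $\cH$ be a family of at most $S^j$ sets of size $j$ on which $F$ is $0$. Then $\textsc{Sweep}(\cH)$ makes $O\big(N_j\cdot(j^3+\log d)\big)$ queries.
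\end{lemma}

\section{Using sweeps to find optimal counterfactuals: Proof of Theorem~\ref{thm:monotone}}\label{sec:main}

The algorithm starts with $\cH_0=\{\varnothing\}$. For $j=0,1,2,\dots$ it queries $F$ on every member of $\cH_j$. If some members have value $1$, it returns them. Otherwise it sets $\cH_{j+1}=\textsc{Sweep}(\cH_j)$ and continues.

By Lemma~\ref{lem:sweep-correct} and induction, $\cH_j$ consists of at most $S^j$ sets of size $j$, and every optimal set contains one of them. For $j<\Delta$ they all have value $0$. For $j=\Delta$ they include all optimal sets. So the algorithm returns exactly the optimal sets.

Querying the members of the families costs $\sum_{j\le\Delta}S^j\le2S^\Delta$ queries (if $S=1$ then $\Delta=1$). By Lemma~\ref{lem:key}, the sweeps cost $O(N\Delta^3+N\log d)$ queries in total. Finally,
\[ N\Delta^3\le\frac{2^\Delta\Delta^3}{\Delta!}\cdot S^\Delta=O(S^\Delta). \]
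This proves Theorem~\ref{thm:monotone}. The running time is $\poly(S^\Delta,d)$. \qed

\section{Bounding the cost of a sweep: Proof of Lemma~\ref{lem:key}}\label{sec:sweep}

Suppose the sweep makes the calls $C_i=\textsc{FindClause}(T_i,\cL_i)$ for $i=1,\dots,m$. The sets $T_i$ are distinct, and the families $\cL_i[C_i]$ partition $\cH$. Moreover,
\begin{equation}\label{eq:survive}
T_{i'}\in\cL_i\setminus\cL_i[C_i]\qquad\text{whenever } i<i'.
\end{equation}
Since $C_i\cap T_i=\varnothing$, Fact~\ref{fact:skew} applies to the pairs $(C_i,T_i)$ and gives
\begin{equation}\label{eq:calls}
mS\le S\binom{S+j}{j}=(j+1)N_j.
\end{equation}

\subsection{Heads and tails}

Set $\eta=\frac1{2(j+1)!}$. A feature is \emph{frequent} in a nonempty family $\cG$ if it belongs to at least $\eta|\cG|/S$ members of $\cG$.

\begin{definition}[Head and tail]\label{def:head}
Let $u_1,u_2,\dots$ be the elements of $C_i$ in the order found, and let $\cG_t=\cL_i[\{u_1,\dots,u_{t-1}\}]$ be the family used for sorting in iteration $t$. It is nonempty because it contains $T_i$. The \emph{head} $P_i$ of $C_i$ is the longest initial segment $\{u_1,\dots,u_a\}$ such that $u_t$ is frequent in $\cG_t$ for every $t\le a$. The \emph{tail} is $C_i\setminus P_i$.
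\end{definition}

\subsection{Heads are cheap}

\begin{lemma}\label{lem:head}
Let $W=4(j+2)!\,(1+j\log S)$. In every call, the ranks $r_1,\dots,r_a$ of the head elements satisfy $\sum_{t\le a}\log 2r_t\le S\log 4W$.
\end{lemma}

\begin{proof}
Iteration $t\le a$ places $r_t$ new features into $Z\cup C$. All of them are frequent in $\cG_t$, because the list is sorted and $u_t$ is frequent.

The families $\cG_1\supseteq\cG_2\supseteq\cdots$ have sizes between $1$ and $S^j$. Group the iterations $t\le a$ by the value of $\lfloor\log|\cG_t|\rfloor$, which gives at most $1+j\log S$ groups. Let $\cG$ be the first family in a group. Every family in the group is a subfamily of $\cG$ of more than half its size. So every feature placed during the group lies in at least $\eta|\cG|/(2S)$ members of $\cG$. These members have size $j$, so the number of such features is at most $2jS/\eta\le 4(j+2)!\,S$.

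Summing over the groups gives $\sum_{t\le a}r_t\le SW$. Since $\log 2r\le\log 2W+r/W$ and $a\le S$,
\[ \sum_{t\le a}\log 2r_t\le S\log 2W+S=S\log 4W.\qedhere \]
\end{proof}

\subsection{Tails are short}

\begin{lemma}\label{lem:tail}
$\sum_{i=1}^m|C_i\setminus P_i|\le 2N_j$.
\end{lemma}

\begin{proof}
We first show that for every $i$,
\begin{equation}\label{eq:few}
\big|\cL_i[P_i]\setminus\cL_i[C_i]\big|\le2\eta\,\big|\cL_i[C_i]\big|.
\end{equation}
This is trivial if the tail is empty. Otherwise its first element $u_{a+1}$ is not frequent in $\cG_{a+1}=\cL_i[P_i]$. The other tail elements come after $u_{a+1}$ in the list of iteration $a+1$, so they are not frequent in $\cL_i[P_i]$ either. The tail has at most $S$ elements, and so it meets at most an $\eta$ fraction of the members of $\cL_i[P_i]$. As $\eta\le\frac12$, we get $|\cL_i[P_i]|\le2|\cL_i[C_i]|$, and \eqref{eq:few} follows.

Call an index $i'$ \emph{exceptional} if $P_i\cap T_{i'}=\varnothing$ for some $i<i'$, and \emph{regular} otherwise.

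\medskip\noindent\emph{Exceptional indices.}
If $i'$ is exceptional because of $i$, then $T_{i'}\in\cL_i[P_i]\setminus\cL_i[C_i]$ by~\eqref{eq:survive}. The sets $T_{i'}$ are distinct, so by~\eqref{eq:few} the number of exceptional indices is at most
\[ 2\eta\sum_i|\cL_i[C_i]|=2\eta|\cH|\le\frac{S^j}{(j+1)!}. \]
Their tails have total size at most $S^{j+1}/(j+1)!\le N_j$.

\medskip\noindent\emph{Regular indices.}
For each $a\ge0$, the pairs $(P_i,T_i)$ with $i$ regular and $|P_i|\le a$ satisfy the hypotheses of Fact~\ref{fact:skew}. Hence
\[ \sum_{i\text{ regular}}|C_i\setminus P_i|\le\sum_{i\text{ regular}}(S-|P_i|)
=\sum_{a=0}^{S-1}\big|\{i\text{ regular}:|P_i|\le a\}\big|
\le\sum_{a=0}^{S-1}\binom{a+j}{j}=N_j.\qedhere \]
\end{proof}

\subsection{Combining the two bounds}

Every rank is at most $d$. By Lemmas~\ref{lem:findclause}, \ref{lem:head}, and~\ref{lem:tail} and by~\eqref{eq:calls}, the number of queries in the sweep is
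\[ O\big(mS\log4W+N_j\log 2d\big)=O\big(N_j\cdot((j+1)\log4W+\log d)\big). \]
Let $\lambda=\log(1+\log S)$. Then $\log4W=O((j+1)^2+\lambda)$ and $(j+1)\lambda\le(j+1)^2+\lambda^2$. Since $S\le d$, we have $\lambda^2=O(\log d)$. Thus $(j+1)\log 4W=O(j^3+\log d)$, which proves Lemma~\ref{lem:key}. \qed

\section{Removing monotonicity: Proofs of Theorems~\ref{thm:arbitrary} and~\ref{thm:single}}\label{sec:arbitrary}

In this section $F$ need not be monotone, and the algorithm knows $S\ge S(F)$.

\subsection{Stability under adding random features}

The following is a one-sided form of the noise stability lemma of~\cite{GNSTW16}.

\begin{lemma}\label{lem:stable}
Let $G:2^{[d]}\to\zo$ have sensitivity at most $s$. For all $A\subseteq[d]$ and $p\in[0,1)$,
\[ \Pr_{\bR\sim\mu_p([d])}[G(A\cup\bR)=G(A)]\ge(1-p)^s. \]
\end{lemma}

\begin{proof}
Let $H(R)$ be the indicator of $G(A\cup R)=G(A)$. It has sensitivity at most $s$. Let $\phi(p)=\Ex[H(\bR)]$. Differentiating one coordinate at a time,
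\begin{align*}
\phi'(p)&=\sum_{v}\Ex\big[H(\bR\cup\{v\})-H(\bR\setminus\{v\})\big]\\
&\ge-\frac1{1-p}\sum_v\Pr\big[v\notin\bR,\ H(\bR)=1,\ H(\bR\cup\{v\})=0\big]\ \ge\ -\frac{s}{1-p}\,\phi(p).
\end{align*}
So $\phi(p)(1-p)^{-s}$ is nondecreasing, and it equals $1$ at $p=0$.
\end{proof}

Let $K$ be the number of features that belong to some optimal set. This will be our coefficient of $\log d$. We bound it by a biased version of Simon's count of relevant variables~\cite{Sim83}.

\begin{lemma}\label{lem:K}
$K\le\Delta\,(3eS/\Delta)^\Delta$.
\end{lemma}

\begin{proof}
Let $p=\Delta/(2S+\Delta)$ and $\bR\sim\mu_p([d])$. Suppose $v$ belongs to an optimal set $T$, and let $G(A)=F(A\cup\{v\})\oplus F(A\setminus\{v\})$ indicate that $v$ is sensitive at $A$. Then $S(G)\le2S$ and $G(T\setminus\{v\})=1$. Conditioning on $\bR\supseteq T\setminus\{v\}$ and applying Lemma~\ref{lem:stable}, we see that $v$ is sensitive at $\bR$ with probability at least $p^{\Delta-1}(1-p)^{2S}$. At most $S$ features are sensitive at $\bR$, so
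\[ K\le Sp\cdot p^{-\Delta}\cdot\Big(1+\frac\Delta{2S}\Big)^{2S}\le\Delta\cdot(3S/\Delta)^\Delta\cdot e^\Delta.\qedhere \]
\end{proof}

\subsection{Hashing the features}

Fix $k\ge1$ and $\eps\in(0,1)$, and let
\[ D=2S^6,\qquad B=\lceil 8D^{2k+2}/\eps\rceil. \]
Given $h:[d]\to[B]$, define $g:2^{[B]}\to\zo$ by $g(Y)=F(h^{-1}(Y))$. A query to $g$ costs one query to $F$. We call the elements of $[B]$ \emph{buckets}.

For the analysis, fix a decision tree for $F$ of depth at most $D$ (Fact~\ref{fact:depth}). Each of its internal nodes asks whether a feature belongs to the input set. Let $U$ be the set of features asked about at nodes that are reached with at most $k$ ``yes'' answers. There are at most $(t+1)^k$ such nodes at depth $t$, so $|U|\le D^{k+1}$.

\begin{lemma}\label{lem:local}
If $|A\cap U|\le k$, then $F(A)=F(A\cap U)$.
\end{lemma}

\begin{proof}
The path followed by $A\cap U$ has at most $k$ ``yes'' answers, so it only asks about features in $U$. Hence $A$ follows the same path.
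\end{proof}

\begin{lemma}[Hashing preserves stability]\label{lem:hash}
Let $p=1/(3S)$. With probability at least $1-\eps$, a uniformly random $h$ has both of the following properties.
\begin{enumerate}
\item[(i)] $h$ is injective on $U$.
\item[(ii)] $\Pr_{\bR\sim\mu_p([B])}[g(Y\cup\bR)\ne g(Y)]\le\frac25$ for every $Y\subseteq[B]$ of size $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) fails with probability at most $D^{2k+2}/(2B)$.

For (ii), fix $h$ and any $Y\subseteq[B]$, and compare the two random sets
\[ h^{-1}(Y\cup\bR)\qquad\text{and}\qquad h^{-1}(Y)\cup\bR',\quad\text{where }\bR'\sim\mu_p([d]). \]
Their restrictions to any set of features on which $h$ is injective have the same distribution. Call a leaf of the tree \emph{clean} if $h$ is injective on the features along its path. Each clean leaf is reached by the two random sets with the same probability. So they also have the same probability, say $c(Y)$, of reaching a leaf that is not clean. Applying Lemma~\ref{lem:stable} to the second set gives
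\[ \Pr[g(Y\cup\bR)\neq g(Y)]\le1-(1-p)^S+c(Y)\le\tfrac13+c(Y). \]

We now bound $c(Y)$ for all $Y$ of size $k$ at once. The set $Y\cup\bR$ is distributed as $\bR$ conditioned on $\bR\supseteq Y$, so $c(Y)\le p^{-k}c(\varnothing)$. For $Y=\varnothing$ the path followed by the second set does not depend on $h$, so $\Ex_h[c(\varnothing)]\le D^2/(2B)$. By Markov's inequality and $3S\le D^2$,
\[ \Pr_h\big[p^{-k}c(\varnothing)>\tfrac1{15}\big]\le\frac{15(3S)^kD^2}{2B}\le\frac{15D^{2k+2}}{2B}. \]
Outside this event (ii) holds. The two failure probabilities sum to at most $8D^{2k+2}/B\le\eps$.
\end{proof}

\begin{lemma}[Decoding]\label{lem:decode}
Suppose $h$ is injective on $U$. If $k<\Delta$, then $g(Y)=0$ for all $Y$ of size $k$. If $k=\Delta$, then every optimal set lies in $U$, and $T\mapsto h(T)$ is a bijection from the optimal sets to the sets $Y$ of size $k$ with $g(Y)=1$. Given such a set $Y=h(T)$ and $b\in Y$, the unique feature of $U$ in bucket $b$ can be found with $\lceil\log d\rceil$ queries.
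\end{lemma}

\begin{proof}
Let $|Y|=k$ and $T=h^{-1}(Y)\cap U$. Then $|T|\le k$, so $g(Y)=F(T)$ by Lemma~\ref{lem:local}. This is $0$ if $k<\Delta$. If $k=\Delta$ and $g(Y)=1$, then $T$ is optimal and $h(T)=Y$.

Conversely, let $k=\Delta$ and let $T$ be optimal. Lemma~\ref{lem:local} gives $F(T\cap U)=1$, so $T\subseteq U$. Hence $Y=h(T)$ has size $k$, and $h^{-1}(Y)\cap U=T$. Thus $g(Y)=1$, and $Y$ determines $T$.

Finally, let $v$ be the element of $T$ in bucket $b$. For $Q\subseteq h^{-1}(b)$, Lemma~\ref{lem:local} gives $F(h^{-1}(Y)\setminus Q)=F(T\setminus Q)$, which is $0$ if and only if $v\in Q$. So binary search finds $v$.
\end{proof}

\subsection{Evaluating all small sets of buckets at once}

\begin{lemma}\label{lem:evaluate}
With probability at least $1-\eps$, the values $g(Y)$ for all $Y\subseteq[B]$ of size $k$ can be determined using
\begin{enumerate}
\item[(a)] $\lceil50(3S)^k\ln(B^k/\eps)\rceil$ queries, if $h$ satisfies Lemma~\ref{lem:hash}(ii);
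\item[(b)] $\lceil7\sqrt k\binom{S+k}{k}\ln(B^k/\eps)\rceil$ queries, if $F$ is monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the stated number of queries. We query $g$ on independent samples $\bR_1,\dots,\bR_n\sim\mu_p([B])$. By a union bound, it suffices to err on each $Y$ with probability at most $\eps/B^k$.

(a) Take $p=1/(3S)$, and estimate $g(Y)$ by the majority of $g(\bR_i)$ over the samples that contain $Y$. Let $\xi_i=0$ if $\bR_i\not\supseteq Y$. Otherwise let $\xi_i=1$ if $g(\bR_i)=g(Y)$, and $\xi_i=-1$ if not. By Lemma~\ref{lem:hash}(ii),
\[ \Ex\big[(4/5)^{\xi_i}\big]\le1-p^k+p^k\big(\tfrac35\cdot\tfrac45+\tfrac25\cdot\tfrac54\big)=1-\frac{p^k}{50}. \]
Markov's inequality gives $\Pr[\sum_i\xi_i\le0]\le\exp(-np^k/50)\le\eps/B^k$.

(b) Take $p=k/(S+k)$, and estimate $g(Y)$ to be $0$ exactly when some sample $\bR_i\supseteq Y$ has $g(\bR_i)=0$. Since $g$ is monotone, this is always correct when $g(Y)=1$. If $g(Y)=0$, let $C$ be a clause of $F$ disjoint from $h^{-1}(Y)$. Then $h(C)$ is disjoint from $Y$ and has size at most $S$, and $g$ is $0$ on every set that avoids $h(C)$. So each sample certifies $g(Y)=0$ with probability at least $p^k(1-p)^S$.

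A binomial variable with parameters $(S+k,p)$ has mean and mode $k$, and variance at most $k$. By Chebyshev's inequality, it puts mass at least $3/4$ on at most $4\sqrt k+1\le5\sqrt k$ integers. Hence $\binom{S+k}kp^k(1-p)^S\ge1/(7\sqrt k)$. The probability that no sample certifies $g(Y)=0$ is thus at most $\eps/B^k$.
\end{proof}

\subsection{The algorithm}

\begin{figure}[ht]
\begin{algbox}
$\textsc{HashAndVote}(S,\delta)$:\\[3pt]
\textbf{Given:} Queries to $F$, a bound $S\ge S(F)$, and a failure probability $\delta$.\\
\textbf{Output:} All optimal sets of $F$.\\[5pt]
For $k=1,2,\dots,S$:
\begin{enumerate}
\item Set $\eps\gets\delta/2^{k+1}$ and $B\gets\lceil8D^{2k+2}/\eps\rceil$. Draw $h:[d]\to[B]$ uniformly at random.
\item Use Lemma~\ref{lem:evaluate}(a) to compute $\mathcal Y=\{Y\subseteq[B]:|Y|=k,\ g(Y)=1\}$.
\item If $\mathcal Y\neq\varnothing$, decode each bucket of $\bigcup\mathcal Y$ once, using Lemma~\ref{lem:decode}. Return $\mathcal Y$ with every bucket replaced by its feature.
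\end{enumerate}
\end{algbox}
\caption{The algorithm for arbitrary models.}\label{fig:vote}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
We run the algorithm of Figure~\ref{fig:vote}. With probability at least $1-\sum_{k\ge1}2\delta/2^{k+1}=1-\delta$, the conclusions of Lemmas~\ref{lem:hash} and~\ref{lem:evaluate} hold in every round that is run. By Lemma~\ref{lem:decode}, the algorithm then stops in round $\Delta$, decodes exactly $K$ buckets, and returns the optimal sets.

In round $k$ we have $\ln(B^k/\eps)=O(k^2\log(S/\delta))$. Summing over $k\le\Delta$, the number of queries is at most
\[ O\big(\Delta^2(3S)^\Delta\log(S/\delta)\big)+K\lceil\log d\rceil. \]
Lemma~\ref{lem:K} gives $K=O(S/\Delta)^\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
In Step 3 we decode only one member of $\mathcal Y$, which replaces $K$ by $\Delta$ in the bound above. If $F$ is monotone, we also use Lemma~\ref{lem:evaluate}(b) in Step 2. Since $\binom{S+k}{k}\ge2\binom{S+k-1}{k-1}$ for $k\le S$, Step 2 then costs $O(\Delta^{5/2}N\log(S/\delta))$ queries over all rounds.
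\end{proof}

\section{Lower bounds: Proof of Theorem~\ref{thm:lb}}\label{sec:lb}

Since $x^\star=0^d$, we describe the models as set functions. We use the following standard counting bound.

\begin{fact}\label{fact:count}
If a class contains $J\ge2$ models, no two of which share a correct answer, then every algorithm has cost at least $0.4\log J$ on it.
\end{fact}

\begin{proof}
Let the cost be $q$. For some fixing of its random bits, the algorithm answers correctly within $q$ queries on at least $2J/3$ of these models. A deterministic algorithm can produce at most $2^q$ answers within $q$ queries. So $q\ge\log(2J/3)\ge0.4\log J$.
\end{proof}

\subsection{Finding all optimal counterfactuals}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Let $b=\lceil S/\Delta\rceil$, and fix $V\subseteq[d]$ of size $S-b+\Delta-1$. For each $T\subseteq V$ of size $\Delta-1$, choose any set $E_T\subseteq[d]\setminus V$ of size $b$. Define $F(A)=1$ if and only if
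\[ |A\cap V|\ge\Delta,\qquad\text{or}\qquad|A\cap V|=\Delta-1\ \text{ and }\ A\cap E_{A\cap V}\neq\varnothing. \]
This function is monotone. Its minimal sets of value $1$ are the $\Delta$-subsets of $V$ and the sets $T\cup\{v\}$ with $v\in E_T$. They all have size $\Delta$, so they are the optimal sets, and different choices of $(E_T)$ have different answers.

We check that $F\in\cM$. If $F(A)=1$, only the $\Delta$ features of an optimal set inside $A$ can be sensitive. Now suppose $F(A)=0$. If $|A\cap V|=\Delta-1$, the sensitive features lie in $(V\setminus A)\cup E_{A\cap V}$, which has size $S$. If $|A\cap V|=\Delta-2$, they lie in $V\setminus A$, which has size $S-b+1\le S$. If $|A\cap V|$ is smaller, there are none.

Since $|V|\le2S\le d/2$ and $b\le S\le\sqrt d/2$, each $E_T$ can be chosen in at least $(d/(2b))^b\ge d^{b/2}$ ways. So there are at least $d^{M/2}$ models, where $M=b\binom{S-b+\Delta-1}{\Delta-1}$. By Fact~\ref{fact:count}, it remains to show that $M=\Omega(N)$.

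From $\Delta\le S$ we get
\[ \frac{S+\Delta}{2\Delta}\le b\le\frac{S+\Delta-1}{\Delta}\le\frac{2(S+1)}{\Delta+1}, \]
where the last inequality rearranges to $\Delta^2-2\Delta-1\le S(\Delta-1)$. Therefore
\[ M=b\binom{S+\Delta-1}{\Delta-1}\prod_{i=1}^{\Delta-1}\Big(1-\frac b{S+i}\Big)
\ge\frac N2\prod_{i=1}^{\Delta-1}\frac{\Delta-1}{\Delta+1}\ge\frac N{2e^2}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Fix $\Delta$ disjoint blocks of $S$ features each, and let $F(A)=1$ if and only if $A$ meets every block. Then $F\in\cM$, and $F$ has $S^\Delta$ optimal sets. For an optimal set $T$, let $F_T$ agree with $F$ except that $F_T(T)=0$. This function is nonconstant, it is monotone because $T$ is minimal, and its answer differs from that of $F$.

Let $q$ be the cost on $\cM$, and let $\mathcal E$ be the event that the run on $F$ is correct within $q$ queries. If $\mathcal E$ occurs and $T$ is not queried, then the same random bits produce a wrong answer on $F_T$. This has probability at most $1/3$. So $\Pr[\mathcal E\text{ and $T$ is queried}]\ge1/3$. Summing over $T$ gives $q\ge S^\Delta/3$.
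\end{proof}

\begin{remark}[A sensitivity bound is needed in Theorem~\ref{thm:arbitrary}]\label{rem:promise}
Suppose an algorithm lists the optimal counterfactuals of every nonconstant model, with no bound on the sensitivity. Let $F$ be the conjunction of $\Delta$ features. Changing its value on any other set of size $\Delta$ changes the answer. By the argument above, the algorithm has cost at least $\frac13\big(\binom d\Delta-1\big)$ on $F$, although $S(F)=\Delta$.
\end{remark}

\subsection{Finding one optimal counterfactual}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(c)]
The $\binom d\Delta\ge d^{\Delta/2}$ conjunctions of $\Delta$ features lie in $\cM$, and no two share an optimal set. Fact~\ref{fact:count} gives a cost of $\Omega(\Delta\log d)$.

For the term $\Omega(N)$ we apply the construction of~\cite{BKLT22} to $S+\Delta$ features. Fix $V$ of size $S+\Delta$. For $Z\subseteq V$ of size $\Delta$, let $F_Z(A)=1$ if and only if $|A\cap V|>\Delta$ or $A\cap V=Z$. This function is monotone, its sensitivity is at most $\max\{S,\Delta+1\}=S$, and $Z$ is its only optimal set.

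Choose $Z$ uniformly among the $N$ possibilities, and fix the algorithm's random bits. Consider the run, cut off after $q$ queries, in which each query $A$ is answered by whether $|A\cap V|>\Delta$. The algorithm can succeed on $F_Z$ within $q$ queries only if this run outputs $Z$ or queries some $A$ with $A\cap V=Z$. So $2/3\le(q+1)/N$. As $N\ge3$, this gives $q\ge N/3$.
\end{proof}

\section{Models over general feature spaces}\label{sec:general}

We now give the translation from models to set functions; the case $X=\zo$ is the one used so far. Part (a) is the reduction of~\cite{BKLT22}. In both parts, $F(\varnothing)=0$, and once $f(x^\star)$ is known a query to $F$ costs one query to $f$.

\begin{lemma}\label{lem:reduction}
Let $f:X^d\to\zo$ be nonconstant and $x^\star\in X^d$.
\begin{enumerate}
\item[(a)] Suppose $X$ is ordered with a top and a bottom element, and $f$ is monotone. Then there is a monotone $F:2^{[d]}\to\zo$ with $S(F)\le S(f)$ whose optimal sets are exactly the sets $\Diff(x^\star,x')$ for optimal counterfactuals $x'$.
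\item[(b)] Suppose $|X|=\ell+1$ is finite, and $f$ is arbitrary. Then there is a set function $F$ on $\ell d$ elements with $S(F)\le\ell\,S(f)$ whose optimal sets have size $\Delta_f(x^\star)$ and correspond bijectively to the optimal counterfactuals.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we assign an instance $x^A$ to every set $A$, and let $F(A)=f(x^A)\oplus f(x^\star)$.

(a) Obtain $x^A$ from $x^\star$ by setting the features in $A$ to the top element if $f(x^\star)=0$, and to the bottom element otherwise. Then $F$ is monotone. Adding or removing $v$ changes only feature $v$ of $x^A$, so $S(F)\le S(f)$. If $F(A)=1$, then $x^A$ is a counterfactual with $\Diff(x^\star,x^A)\subseteq A$. If $x'$ is a counterfactual, then $F(\Diff(x^\star,x'))=1$ by monotonicity. These two statements identify the optimal sets.

(b) Fix any order on $X$. The ground set consists of the pairs $(i,a)$ with $i\in[d]$ and $a\in X\setminus\{x_i^\star\}$. Let $x^A_i$ be the first $a$ with $(i,a)\in A$, or $x^\star_i$ if there is none. A pair $(i,a)$ can be sensitive at $A$ only if feature $i$ is sensitive at $x^A$, so $S(F)\le\ell\,S(f)$. We always have $|\Diff(x^\star,x^A)|\le|A|$, and every instance equals $x^A$ for exactly one $A$ that attains equality. This gives the bijection.
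\end{proof}

\begin{corollary}
In the setting of Lemma~\ref{lem:reduction}(a), the sets $\Diff(x^\star,x')$ of all optimal counterfactuals can be found deterministically with $O(S^\Delta+N\log d)$ queries, and Theorem~\ref{thm:single} holds unchanged. For arbitrary models over a finite $X$, Theorem~\ref{thm:arbitrary} and the first bound of Theorem~\ref{thm:single} hold with $S$ and $d$ multiplied by $|X|-1$.
\end{corollary}

\section{Conclusion}

We have determined, up to a constant factor, the query complexity of listing the optimal counterfactuals of a monotone model. We have also shown that low sensitivity alone, without monotonicity, gives a logarithmic dependence on the dimension.

Some questions remain open. For non-monotone models, our upper and lower bounds differ by a factor of up to $\Delta^{O(\Delta)}$, and we do not know whether the term $O(S)^\Delta$ in Theorem~\ref{thm:arbitrary} can be replaced by $O(S/\Delta)^\Delta$. For a single counterfactual of a monotone model, we do not know whether $O(N+\Delta\log d)$ queries suffice. Finally, \textsc{HashAndVote} enumerates all small sets of buckets, which takes time $(S/\delta)^{O(\Delta^2)}\poly(d)$. It would be interesting to reduce this to $\poly(S^\Delta,d)$.

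\end{document}
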